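\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\newcommand{\Coll}{\mathsf{Coll}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fin}{\null\hfill$\triangle$}
\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\conv}{conv}

\title{Constrainahedra by counting rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bottman--Poliakova that the poset $C(m,n)$ of good rectangular preorders is the face poset of the convex hull of certain explicit points.
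We first show that the good preorders are exactly those obtained by assigning a time to each collision.
We then read the same assignment as a linear functional on a Minkowski sum of simplices, with one summand for each rectangle in a grid.
This matches all faces with preorders at once, and the vertex coordinates turn out to count rectangles.
The argument also covers the higher constrainahedra and the realization of Chapoton--Pilaud.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we reprove the main theorem of Bottman--Poliakova \cite[Theorem 4.1]{BP}, with their poset and their coordinates.
That theorem realizes the \emph{constrainahedron} $C(m,n)$, a common generalization of the associahedra and the multiplihedra, as a convex polytope.
Each coordinate of each vertex is a product $W_1W_2T$ of two weights and a thickness.

The setting is a grid of $m$ vertical and $n$ horizontal lines, in which neighboring lines collide.
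A rectangle drawn on the grid determines the set of collisions that are needed to shrink it to a point.
For the shaded rectangle below, this set is $\{m_2,m_3,l_1\}$:

\begin{center}
\begin{tikzpicture}[scale=0.9]
\fill[gray!30] (1,-1) rectangle (3,-2);
\foreach \x in {0,1,2,3,4} {\draw[thick] (\x,-0.4) -- (\x,-3.6);}
\foreach \y in {1,2,3} {\draw[thick] (-0.6,-\y) -- (4.6,-\y);}
\foreach \x in {1,2,3,4} {\node at (\x-0.5,-0.4) {$m_{\x}$};}
\foreach \y in {1,2} {\node at (-0.6,-\y-0.5) {$l_{\y}$};}
\end{tikzpicture}
\end{center}

\noindent
In \S\ref{sec:def}, we recall the poset $C(m,n)$, and we attach a preorder $P_t$ to every assignment $t$ of times to the collisions.
In \S\ref{sec:schedules}, we show that these preorders are exactly the elements of $C(m,n)$.
In \S\ref{sec:polytope}, we deduce the realization theorem, and in \S\ref{sec:shuffle}, we apply the same proof to the polytope of Chapoton--Pilaud.

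\subsection{Constrainahedra as sums of simplices}

Take one coordinate simplex $\Delta_R$ for each rectangle $R$, and form the Minkowski sum $K=\sum_R\Delta_R$.
To maximize the functional $t$ on $K$, one asks which collisions come last in each rectangle.
The preorder $P_t$ records precisely the answers to these questions, so the faces of $K$ correspond to the preorders $P_t$.
At a vertex of $K$, the coordinate of a collision is the number of rectangles in which that collision comes last.
Such a rectangle is specified by three independent choices, which can be made in $W_1$, $W_2$ and $T$ ways.

The complete proof consists of five short lemmas.
From convex geometry it needs only that a Minkowski sum of polytopes is a polytope, that the nonempty faces of a polytope are the sets on which linear functionals attain their maxima, and that a polytope is the convex hull of its vertices.

\subsection{The history of the realization theorem}

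The posets $C(m,n)$ were defined and realized in \cite{Pol,BP}, with coordinates that came from joint work with Backman.
These extend the coordinates of Loday \cite{Lod} for associahedra and of Forcey \cite{For} for multiplihedra.
The proof in \cite{BP} first establishes a lattice property, describes the vertices, edges and facets, and proves two connectivity statements.
It then transports linear equations along edges, treating three types of facets.

Chapoton--Pilaud \cite{CP} realized the same posets, with different coordinates, as shuffle products of two associahedra.
They start from the known face structure of the associahedron, describe the faces of a general shuffle product, and encode the outcome by shuffled pairs of trees called cotrees.
Black--L\"utjeharms--Sanyal \cite{BLS} found further realizations, as pivot rule polytopes of products of simplices.
Backman--Bottman--Poliakova \cite[\S8.3]{BBP} take a Minkowski sum of simplices as the definition of a constrainahedron, up to normal equivalence, and relate it to their concentrated $n$-associahedra.

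The closest precedents for our argument are \cite{CP} and \cite{BBP}, and the use of Minkowski sums for constrainahedra is theirs.
Our contribution is a direct passage from the axioms of a good preorder to the faces of such a sum, with summands that produce the coordinates of \cite{BP}.
It requires no trees, no induction on the grid, no analysis of edges or facets, and no prior knowledge of the associahedron.

\subsection{Acknowledgements}

Several other ideas are borrowed.
Postnikov \cite{Pos} wrote Loday's associahedron as a sum of simplices indexed by intervals, so that $W_1W_2$ counts intervals, and Ardila--Doker \cite{AD} gave a similar decomposition of the multiplihedron.
Lemma~\ref{lem:faces}, which we prove from scratch, is an instance of the known description of faces by preorders \cite{PRW} or by acyclic orientations of hypergraphs \cite{BBM}.
The preorder $P_t$ is a precise version of the informal Anna \& Bob metaphor of \cite[\S2.2]{BP}; collision times also play a central role in \cite{BLS}.

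\section{Main definitions}
\label{sec:def}

In this section, we recall the poset $C(m,n)$ from \cite{BP} and introduce our two tools, rectangles and schedules.

\subsection{Good rectangular preorders}

Fix $m,n\geq1$, vertical lines $M_1,\ldots,M_m$, and horizontal lines $L_1,\ldots,L_n$.
The set of \emph{collisions} is
\begin{align}
\Coll=\Coll(m,n)\coloneqq\{m_1,\ldots,m_{m-1}\}\sqcup\{l_1,\ldots,l_{n-1}\},
\end{align}
where $m_j$ is the collision of $M_j$ with $M_{j+1}$, and $l_i$ is the collision of $L_i$ with $L_{i+1}$.
Two collisions are \emph{parallel} if both are $m$'s or both are $l$'s, and \emph{orthogonal} otherwise.

The \emph{span} $[a,b]=[b,a]$ of two parallel collisions consists of the collisions parallel to them whose index lies weakly between theirs.
For orthogonal $a$ and $b$, we put $[a,b]\coloneqq\{a,b\}$.

Let $\leq$ be a preorder on $\Coll$, that is, a reflexive and transitive relation.
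We write $a<b$ if $a\leq b$ and $b\not\leq a$, and we call $a$ and $b$ \emph{comparable} if $a\leq b$ or $b\leq a$.
\begin{itemize}
\item
A \emph{gap} between $a$ and $b$ is a collision $c\in[a,b]$ with $a<c$ and $b<c$.

\item
A \emph{link} between parallel $a$ and $b$ is a collision $c$, orthogonal to them, with $a\leq c\leq b$ or $b\leq c\leq a$.
\end{itemize}

\begin{defi}[\cite{BP}]
\label{def:good}
A preorder on $\Coll$ is a \emph{good rectangular preorder}, or simply \emph{good}, if it obeys the following axioms.
\begin{enumerate}
\item
{\sc (Orthogonal comparability)} Any two orthogonal collisions are comparable.

\item
{\sc (Parallel comparability)} Two parallel collisions are comparable exactly when they have a link or have no gap.
\end{enumerate}
We write $C(m,n)$ for the set of good preorders, ordered by inclusion of relations: $P\subseteq Q$ means that $a\leq_Pb$ implies $a\leq_Qb$.
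\fin
\end{defi}

We will use the axioms in the following equivalent form, in which $a$ and $b$ are arbitrary collisions.
\begin{itemize}
\item[(G1)]
If there is no gap between $a$ and $b$, then they are comparable.

\item[(G2)]
If $a\leq b$ and there is a gap between them, then $a\leq c\leq b$ for some $c$ orthogonal to both.
\end{itemize}
To see the equivalence, note that an orthogonal pair never has a gap, and that a link forces comparability in any preorder.
So (G1) is the first axiom together with the ``if'' half of the second.
Condition (G2) is the ``only if'' half, because when $a\leq b$, the relations $b\leq c\leq a$ imply $a\leq c\leq b$.

\subsection{Rectangles}

\begin{defi}
A \emph{rectangle} is a nonempty subset of $\Coll$ that is the union of a set of consecutive $m$'s and a set of consecutive $l$'s.
Either of these two sets may be empty.
\fin
\end{defi}

\noindent
Every span is a rectangle, and a rectangle that contains $a$ and $b$ contains $[a,b]$.

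\subsection{Schedules}

\begin{defi}
A \emph{schedule} is a function $t\colon\Coll\to\bR$.
For a rectangle $R$, let $\last_t(R)$ be the nonempty set of elements of $R$ at which $t|_R$ is largest.
We draw an \emph{arrow}
\begin{align}
a\to_tb
\qquad\text{if}\qquad
b\in\last_t([a,b]).
\end{align}
The transitive closure of the reflexive relation $\to_t$ is a preorder, which we denote by $P_t$ or $\leq_t$.
\fin
\end{defi}

\noindent
Time does not decrease along an arrow, so $a\leq_tb$ implies $t(a)\leq t(b)$.
For orthogonal collisions, $a\to_tb$ just means $t(a)\leq t(b)$.

\begin{eg}
In $\Coll(4,2)$, schedule $m_1,m_2,m_3,l_1$ at times $1,4,3,2$.
There is no arrow from $m_1$ to $m_3$, since $m_2$ is later than both.
However, $m_1\to_tl_1\to_tm_3\to_tm_2$, so $P_t$ is a total order.
With times $2,4,3,1$ instead, $m_1$ and $m_3$ are incomparable.
These are the two scenarios of \cite[\S2.2]{BP}.
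\fin
\end{eg}

\section{Good preorders come from schedules}
\label{sec:schedules}

In this section, we identify $C(m,n)$ with the set of preorders $P_t$.
The first step is to observe that $P_t$ remembers the last collisions of every rectangle.

\begin{lem}
\label{lem:last}
Let $R$ be a rectangle and $b\in R$.
Then $b\in\last_t(R)$ if and only if $a\leq_tb$ for all $a\in R$.
\end{lem}

\begin{proof}
If $b\in\last_t(R)$ and $a\in R$, then $[a,b]\subseteq R$, so $a\to_tb$.
The converse holds because $a\leq_tb$ implies $t(a)\leq t(b)$.
\end{proof}

\begin{lem}
\label{lem:good}
For every schedule $t$, the preorder $P_t$ is good.
\end{lem}

\begin{proof}
For (G1), choose $c\in\last_t([a,b])$.
Lemma~\ref{lem:last} gives $a\leq_tc$ and $b\leq_tc$.
If $c$ is not a gap, then $c\leq_ta$ or $c\leq_tb$, and therefore $b\leq_ta$ or $a\leq_tb$.

For (G2), suppose that $a=c_0\to_tc_1\to_t\cdots\to_tc_r=b$, and that $g$ is a gap between $a$ and $b$.
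In particular, $a$ and $b$ are distinct and parallel.
If every $c_k$ were parallel to them, the intervals $[c_{k-1},c_k]$ would cover $[a,b]$, so $g\in[c_{k-1},c_k]$ for some $k$.
Lemma~\ref{lem:last} would then give $g\leq_tc_k\leq_tb$, contradicting $b<_tg$.
Hence some $c_k$ is orthogonal to $a$ and $b$, and it satisfies $a\leq_tc_k\leq_tb$.
\end{proof}

\begin{lem}
\label{lem:onto}
Every good preorder $P$ equals $P_t$ for some schedule $t$.
\end{lem}

\begin{proof}
In this proof, the symbols $\leq$ and $<$ between collisions, and the word ``gap'', refer to $P$.
Let $t(b)$ be the number of collisions $a$ with $a\leq b$.
Then $a\leq b$ implies $t(a)\leq t(b)$, and $a<b$ implies $t(a)<t(b)$.

Suppose that $a\to_tb$.
Then no $c\in[a,b]$ satisfies $b<c$.
So there is no gap, and $a$ and $b$ are comparable by (G1).
Since $b<a$ is excluded, we get $a\leq b$.
By transitivity, $P_t\subseteq P$.

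Conversely, suppose that $a\leq b$.
If there is a gap between them, then (G2) gives $a\leq c\leq b$ with $c$ orthogonal to both, and so $a\to_tc\to_tb$.
If there is no gap, choose $c\in\last_t([a,b])$.
Lemma~\ref{lem:last} and the inclusion $P_t\subseteq P$ give $a\leq b\leq c$.
Since $c$ is not a gap, we must have $c\leq b$.
Thus $t(b)=t(c)$, and $a\to_tb$.
In both cases $a\leq_tb$, so $P\subseteq P_t$.
\end{proof}

Together, the last two lemmas give the result of this section.

\begin{theo}
\label{thm:schedules}
$C(m,n)=\{P_t\mid t\in\bR^{\Coll}\}$.
\null\hfill$\square$
\end{theo}

\section{The convex hull realization of \texorpdfstring{$C(m,n)$}{C(m,n)}}
\label{sec:polytope}

We now recall the coordinates of \cite{BP} and prove that they realize $C(m,n)$.
A \emph{vertex} of $C(m,n)$ is a good preorder that is antisymmetric.
(Lemmas~\ref{lem:faces} and~\ref{lem:vertices} will confirm that these are the minimal elements of $C(m,n)$.)

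\begin{defi}
\label{def:coords}
Fix a vertex $v$ and a collision $c$.
For $p\leq q$, the lines $L_p$ and $L_q$ have \emph{merged before $c$} if $l_k<_vc$ for all $p\leq k<q$; in particular, each line has merged with itself.
We use the same term for vertical lines.
The coordinate of $l_i$ is $y_i\coloneqq W_1W_2T$, where
\begin{itemize}
\item
the weight $W_1$ is the number of lines that have merged with $L_i$ before $l_i$,

\item
the weight $W_2$ is the number of lines that have merged with $L_{i+1}$ before $l_i$, and

\item
the thickness $T$ is $1$ plus the number of pairs $r<s$ such that $M_r$ and $M_s$ have merged before $l_i$.
\end{itemize}
The coordinate $x_j$ of $m_j$ is obtained by exchanging the two directions.
These numbers form a point $(\bx,\by)_v\in\bR^{m-1}\times\bR^{n-1}=\bR^{\Coll}$.
\fin
\end{defi}

\begin{rem}
In \cite{BP}, the thickness is phrased in terms of brackets: each $m_j<_vl_i$ puts a bracket around the two groups of lines that it joins, and $T-1$ counts the pairs of lines that share a bracket.
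These are the same pairs as above.
Indeed, if two lines lie in the bracket of $m_j$, then every collision between them is $\leq_vm_j<_vl_i$.
Conversely, two distinct vertical lines that have merged before $l_i$ lie in the bracket of the greatest collision between them, which exists by Lemmas~\ref{lem:last} and~\ref{lem:onto}.
\fin
\end{rem}

\begin{eg}
\label{eg:table}
The vertex $l_2<m_2<l_1<m_1$ of $C(3,3)$ has coordinates $(x_1,x_2,y_1,y_2)=(8,2,4,1)$, as computed in \cite{BP}.
The following table shows the greatest element of each of the fifteen rectangles.
\[
\begin{array}{c|cccc}
\cup & \emptyset & \{m_1\} & \{m_2\} & \{m_1,m_2\}\\
\hline
\emptyset & & m_1 & m_2 & m_1\\
\{l_1\} & l_1 & m_1 & l_1 & m_1\\
\{l_2\} & l_2 & m_1 & m_2 & m_1\\
\{l_1,l_2\} & l_1 & m_1 & l_1 & m_1
\end{array}
\]
The entries $m_1,m_2,l_1,l_2$ occur $8,2,4,1$ times respectively.
\fin
\end{eg}

Let $(e_c)_{c\in\Coll}$ be the standard basis of $\bR^{\Coll}$.
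For nonempty $S\subseteq\Coll$, put $\Delta_S\coloneqq\conv\{e_c\mid c\in S\}$, and define
\begin{align}
K\coloneqq\sum_{R\text{ a rectangle}}\Delta_R.
\end{align}
We regard a schedule $t$ as the linear functional $z\mapsto\sum_ct(c)z_c$, and we write $K^t$ for the face of $K$ on which it is largest.
Every nonempty face of $K$, including $K$ itself, has this form.

Here is the theorem of Bottman--Poliakova, supplemented by an explicit isomorphism.

\begin{theo}
\label{thm:main}
The polytope $\conv\{(\bx,\by)_v\mid v\text{ a vertex of }C(m,n)\}$ equals $K$, and $P_t\mapsto K^t$ is an isomorphism from $C(m,n)$ to its poset of nonempty faces.
\end{theo}

\begin{proof}
By Theorem~\ref{thm:schedules} and Lemma~\ref{lem:faces} below, $P_t\mapsto K^t$ is a well-defined isomorphism from $C(m,n)$ to the poset of nonempty faces of $K$.
By Lemma~\ref{lem:vertices} below, the vertices of $K$ are exactly the points $(\bx,\by)_v$.
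Hence $K$ is their convex hull.
\end{proof}

\begin{lem}
\label{lem:faces}
For all schedules $t$ and $u$, we have
\begin{align}
\label{eq:face}
K^t=\sum_R\Delta_{\last_t(R)},
\end{align}
and $K^t\subseteq K^u$ if and only if $P_t\subseteq P_u$.
\end{lem}

\begin{proof}
Given points $z_R\in\Delta_R$, the sum $\sum_Rz_R$ maximizes $t$ on $K$ if and only if every $z_R$ maximizes $t$ on $\Delta_R$.
That is,
\begin{align}
\label{eq:criterion}
\sum_Rz_R\in K^t
\quad\Longleftrightarrow\quad
z_R\in\Delta_{\last_t(R)}\text{ for every }R.
\end{align}
This proves \eqref{eq:face}.
We claim that each of the two inclusions in the statement is equivalent to
\begin{align}
\label{eq:star}
\last_t(R)\subseteq\last_u(R)\quad\text{for every rectangle }R.
\end{align}

By \eqref{eq:face}, condition \eqref{eq:star} implies $K^t\subseteq K^u$.
Conversely, assume $K^t\subseteq K^u$, and choose any $b_R\in\last_t(R)$ for each $R$.
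Then $\sum_Re_{b_R}\in K^t\subseteq K^u$, so $b_R\in\last_u(R)$ by \eqref{eq:criterion}.

Applied to spans, \eqref{eq:star} says that every arrow of $t$ is an arrow of $u$, so it implies $P_t\subseteq P_u$.
Conversely, $P_t\subseteq P_u$ implies \eqref{eq:star} by Lemma~\ref{lem:last}.
\end{proof}

\begin{lem}
\label{lem:vertices}
The face $K^t$ is a point if and only if $v=P_t$ is antisymmetric, and in that case the point is $(\bx,\by)_v$.
\end{lem}

\begin{proof}
If $P_t$ is not antisymmetric, then some cycle of arrows contains an arrow $a\to_tb$ with $a\neq b$.
Time is constant along the cycle, so both $a$ and $b$ lie in $\last_t([a,b])$.
By \eqref{eq:face}, the face $K^t$ contains a segment.

Now let $v=P_t$ be antisymmetric.
By Lemma~\ref{lem:last}, the set $\last_t(R)$ consists of the unique $v$-greatest element of $R$.
By \eqref{eq:face}, the face $K^t$ is therefore a point, and its coordinate at $c$ is the number of rectangles whose greatest element is $c$.

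By symmetry we may take $c=l_i$.
A rectangle containing $l_i$ consists of $l_p,\ldots,l_{q-1}$ for some $p\leq i<q$, together with either no $m$'s or $m_r,\ldots,m_{s-1}$ for some $r<s$.
Its other elements are all $<_vl_i$ exactly when
\begin{itemize}
\item
$L_p$ has merged with $L_i$ before $l_i$,

\item
$L_q$ has merged with $L_{i+1}$ before $l_i$, and

\item
either there are no $m$'s, or $M_r$ has merged with $M_s$ before $l_i$.
\end{itemize}
Since $l_i\not<_vl_i$, the first two conditions already force $p\leq i<q$.
So the three choices are independent, and they can be made in $W_1$, $W_2$ and $T$ ways.
The coordinate is $W_1W_2T=y_i$.
\end{proof}

\noindent
Theorem~\ref{thm:main} is now proved.

\begin{rem}
Several ingredients of the original proof are now consequences.
The poset $C(m,n)$ with a bottom element adjoined is a lattice \cite[Theorem 3.4]{BP}, since it is the face lattice of a polytope.
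Next, for $S\subseteq\Coll$, the minimum of $\sum_{c\in S}z_c$ on $\Delta_R$ is $1$ if $R\subseteq S$ and $0$ otherwise.
Its minimum on $K$ is thus the number of rectangles inside $S$, namely
\begin{align}
\Bigl(1+\sum_i\binom{\alpha_i}{2}\Bigr)\Bigl(1+\sum_j\binom{\beta_j}{2}\Bigr)-1,
\end{align}
where $\alpha_i-1$ and $\beta_j-1$ are the sizes of the maximal runs of consecutive $l$'s and $m$'s in $S$.
This one count gives the constants in the hyperplane equation and in all three families of facet inequalities of \cite[Lemmas 4.2--4.5]{BP}.
\fin
\end{rem}

\begin{rem}[higher constrainahedra]
A remark at the end of \cite[\S4]{BP} extends the theorem to $d$ families of parallel hyperplanes in $\bR^d$, where collisions from different families count as orthogonal.
To cover this case, let a rectangle be a nonempty set of collisions that meets each family in a possibly empty run of consecutive elements.
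The number of directions entered our proof only through the final count in Lemma~\ref{lem:vertices}.
There, each of the $d-1$ directions orthogonal to $c$ now contributes its own independent choice, and the coordinate becomes $W_1W_2T_1\cdots T_{d-1}$.
\fin
\end{rem}

\section{Relation to the shuffle product}
\label{sec:shuffle}

The preorder $P_t$ is defined using spans alone, so the remaining rectangles affect the coordinates of $K$ but not its combinatorics.

\begin{prop}
\label{prop:weights}
Choose a number $\lambda_R\geq0$ for each rectangle $R$, with $\lambda_R>0$ whenever $R$ is a span.
Then the poset of nonempty faces of $K_\lambda\coloneqq\sum_R\lambda_R\Delta_R$ is isomorphic to $C(m,n)$, and $K_\lambda$ has the same normal fan as $K$.
\end{prop}

\begin{proof}
In the proof of Lemma~\ref{lem:faces}, let $R$ range over the rectangles with $\lambda_R>0$, and scale each summand by $\lambda_R$.
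That proof used only that the index set consists of rectangles and includes all spans.
So $K_\lambda^t\subseteq K_\lambda^u$ if and only if $P_t\subseteq P_u$, and Theorem~\ref{thm:schedules} gives the first claim.
The normal cone of $K_\lambda^t$ is $\{u\mid K_\lambda^t\subseteq K_\lambda^u\}=\{u\mid P_t\subseteq P_u\}$, which does not depend on $\lambda$.
\end{proof}

By \cite{Pos}, Loday's associahedron on $m$ letters is $A(m)=\sum_{i\leq j}\Delta_{[m_i,m_j]}$.
The shuffle product of Chapoton--Pilaud \cite{CP} is therefore
\begin{align}
A(m)\star A(n)
\coloneqq
A(m)\times A(n)+\sum_{i,j}\Delta_{\{m_j,l_i\}}
=
\sum_{R\text{ a span}}\Delta_R,
\end{align}
and Proposition~\ref{prop:weights} recovers their theorem that it realizes $C(m,n)$.
The two realizations compared in \cite[\S5]{BP} are thus related by
\begin{align}
K=\bigl(A(m)\star A(n)\bigr)+\sum_{\substack{R\text{ a rectangle,}\\ \text{not a span}}}\Delta_R.
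\end{align}
Counting only spans in Lemma~\ref{lem:vertices} replaces $W_1W_2T$ by $W_1W_2+\widetilde T$, where $\widetilde T$ is the number of collisions orthogonal to $c$ that precede $c$.
In the table of Example~\ref{eg:table}, this discards the five rectangles with at least three elements, and the remaining entries give the Chapoton--Pilaud vertex $(4,2,3,1)$.

\end{document}
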